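\documentclass[10pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{quest}[lemma]{Question}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Isom}{{\rm Isom}}

\title{Rigid and Non-Rigid Cyclic Coverings of Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq 4$ we construct geometrically infinite hyperbolic
$n$-manifolds that have finitely generated fundamental group and are
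infinitesimally rigid. They cover any prescribed arithmetic manifold of simplest
type. Battista found one example in dimension 4 and one in dimension 5 by
computer, and conjectured that, when $n\geq4$, all the infinite cyclic coverings
of finite-volume manifolds that have finitely generated fundamental group are
infinitesimally rigid. We prove a virtual and generic form of this conjecture for
the manifolds above, and we disprove the conjecture itself with an explicit
4-dimensional example. No proof requires a computer.
\end{abstract}

\maketitle

\section{Introduction}

A finite-volume hyperbolic manifold of dimension $n\geq 4$ cannot be deformed,
not even to first order \cite{Ca,We62,GR}. Much less is known when the volume is
infinite. Kerckhoff and Storm \cite{KS} proved that rigidity persists for compact
manifolds with totally geodesic boundary. Here we are concerned with
\emph{geometrically infinite} manifolds, whose convex core has infinite volume.

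Let $\g$ be the complexified Lie algebra of $\Isom(\matH^n)$, with the adjoint
action. A hyperbolic manifold $\matH^n/K$ is \emph{infinitesimally rigid} if
$H^1(K,\g)=0$. If $K$ is finitely generated, Weil's lemma \cite{We64} then shows
that all the representations close to the holonomy are conjugate to it.

The main source of geometrically infinite manifolds is the following. Let
$M=\matH^n/\Gamma$ have finite volume. A non-zero class $\phi\in H^1(M;\matQ)$
determines the infinite cyclic covering $\matH^n/\ker\phi$, which is equal to its
own convex core. We call $\phi$ an \emph{algebraic fibration} if $\ker \phi$ is
finitely generated, and we call it \emph{rigid} if the covering is
infinitesimally rigid. In dimension 3 an algebraic fibration is never rigid,
because its kernel is a surface group or a free group.

Battista \cite{Ba} showed with exact computer calculations that one algebraic
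fibration in dimension 4 and one in dimension 5, constructed in \cite{BM,IMM},
are rigid. He collected numerical evidence for many other 4-dimensional cases,
and conjectured \cite[Section 6.2]{Ba} that for $n\geq4$ every algebraic
fibration is rigid. We are not aware of other rigid algebraic fibrations in the
literature. Our first result covers the whole range of dimensions.

\begin{teo}\label{existence:teo}
For every $n\geq 4$ there are infinitesimally rigid, geometrically infinite
hyperbolic $n$-manifolds with finitely generated fundamental group.

More precisely, let $M$ be a finite-volume hyperbolic manifold of dimension
$n\geq4$ that is either arithmetic of simplest type or commensurable with a
right-angled polytope. Then some finite covering of $M$ has a rigid algebraic
fibration.
\end{teo}

Arithmetic manifolds of simplest type, both closed and cusped, exist in all
dimensions; we recall the definition in Section \ref{tower:section}. Theorem
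\ref{existence:teo} follows from a generic form of the conjecture.

\begin{teo}\label{generic:teo}
Let $M$ be as in Theorem \ref{existence:teo}. There are a finite covering
$M'\to M$ and a subspace $Z\subset H^1(M';\matQ)$ such that:
\begin{itemize}
\item $Z$ contains the pull-back of $H^1(M;\matQ)$, and it contains an algebraic
fibration;
\item every class of $Z$ outside a finite union of proper subspaces is rigid.
\end{itemize}
\end{teo}

One would like to remove the exceptional subspaces, at least for algebraic
fibrations. This is not possible: the conjecture is false.

\begin{teo}\label{counter:teo}
There is a cusped hyperbolic 4-manifold $M$, obtained by colouring the
right-angled polytope $P_4$, with an algebraic fibration
$\phi\colon\pi_1(M)\to\matZ$ that is not rigid. A generator of the deck group
acts on $H^1(\ker\phi,\g)$ with $-3\pm2\sqrt2$ among its eigenvalues.
\end{teo}

All three theorems come from the study of the characters $\chi$ of $\Gamma$ for
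which $H^1(\Gamma,\g\otimes\chi)\neq0$. A class is rigid precisely when the
corresponding one-parameter group of characters avoids this set. Using totally
geodesic hypersurfaces we show that, in a suitable finite covering and in a
suitable torus of characters, the set has codimension at least two. A theorem of
Bombieri and Zannier on unlikely intersections then says that most one-parameter
groups avoid it. For Theorem \ref{counter:teo} we write down a point of this set,
together with a cocycle. The existence of algebraic fibrations in finite
coverings is not new: it follows from Kielak's theorem \cite{Ki} and from
\cite{Ag,BHW}.

\subsection*{Structure of the paper}
Section \ref{twisted:section} translates rigidity into a statement on characters.
Section \ref{hypersurfaces:section} treats the classes dual to totally geodesic
hypersurfaces, and Section \ref{tower:section} uses them to build a tower of
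finite coverings. Theorems \ref{existence:teo} and \ref{generic:teo} are proved
in Section \ref{rigid:section}. Theorem \ref{counter:teo} is proved in Section
\ref{counter:section}, which depends only on Section \ref{characters:subsection}.
Section \ref{questions:section} contains some consequences and what remains open.

\section{Cyclic coverings and twisted cohomology}\label{twisted:section}

In this section $\Gamma<\Isom(\matH^n)$ is a torsion-free lattice and $n\geq4$.

\subsection{Characters}\label{characters:subsection}
Given a character $\chi\colon\Gamma\to\matC^*$, we write $\g_\chi$ for the module
$\g\otimes\chi$, and we set
\[ J(\Gamma)=\{\chi \ :\ H^1(\Gamma,\g_\chi)\neq0\}. \]
For $\phi\in H^1(\Gamma;\matZ)$ and $\lambda\in\matC^*$ we denote by
$\lambda^\phi$ the character $\gamma\mapsto\lambda^{\phi(\gamma)}$.

We will often use that, with coefficients in a complex vector space, restriction
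to a finite-index subgroup is injective on cohomology. Together with
\cite{Ca,We62,GR}, this gives the following.

\begin{fact}\label{CW:fact}
Let $\Lambda<\Isom(\matH^m)$ be a lattice, with $m\geq4$, or a cocompact lattice,
with $m=3$. Then $H^1(\Lambda,\mathfrak{so}(m,1)\otimes\tau)=0$ for every
character $\tau$ of finite order.
\end{fact}

A non-trivial normal subgroup of $\Gamma$ has the whole sphere at infinity as its
limit set, so it fixes no non-zero vector of $\g$. Applying this to
$[\Gamma,\Gamma]$ we get $H^0(\Gamma,\g_\chi)=0$ for all $\chi$.

\begin{lemma}\label{eigen:lemma}
Let $\phi\colon\Gamma\to\matZ$ be surjective, with kernel $K$, and let
$\phi(t)=1$. Then $H^1(\Gamma,\g_{\lambda^\phi})$ is isomorphic to the
$\lambda^{-1}$-eigenspace of $t$ on $H^1(K,\g)$. The class $\phi$ is rigid if and
only if $\lambda^\phi\notin J(\Gamma)$ for all $\lambda\in\matC^*$.
\end{lemma}

\begin{proof}
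The first assertion is the inflation-restriction sequence, since $\g^K=0$. The
space $H^1(K,\g)$ is dual to
$H_1(K,\g^*)=H_1(\Gamma,\g^*\otimes\matC[t^{\pm1}])$, which is a finitely
generated $\matC[t^{\pm1}]$-module. If this module is not zero it has a
one-dimensional quotient, and then $t$ has an eigenvector in $H^1(K,\g)$.
\end{proof}

\subsection{Unlikely intersections}
The coboundaries with values in $\g_\chi$ have dimension independent of $\chi$,
and the cocycles are the kernel of a finite matrix whose entries are regular
functions of $\chi$. Hence $J(\Gamma)$ is Zariski closed. It is defined over
$\overline\matQ$, because a locally rigid lattice is conjugate to a group of
matrices with algebraic entries \cite[Chapter VI]{Ra}.

Let $Z\subset H^1(\Gamma;\matQ)$ be a subspace of dimension $r$. The quotient of
$\Gamma$ by the common kernel of the classes in $Z$ is $\matZ^r$, and we denote
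by $T_Z\cong(\matC^*)^r$ its group of characters. An integral class $\phi\in Z$
is a vector $(a_1,\ldots,a_r)\in\matZ^r$, and
$\lambda^\phi=(\lambda^{a_1},\ldots,\lambda^{a_r})$.

The next result was conjectured by Schinzel and proved by Bombieri and Zannier.
We take it from \cite[Theorem 4.1]{BMZ}; see also \cite[Section 2]{ASZ}.

\begin{fact}\label{BZ:fact}
Let $F,F'\in\overline\matQ[x_1,\ldots,x_r]$ be coprime. There is a finite set of
non-zero vectors of $\matZ^r$ with the following property. If $a\in\matZ^r$, if
$\lambda\in\matC^*$ is not a root of unity, and if $F$ and $F'$ both vanish at
$(\lambda^{a_1},\ldots,\lambda^{a_r})$, then $a$ is orthogonal to a vector of
this set.
\end{fact}

\begin{prop}\label{codim:prop}
Suppose that $J(\Gamma)\cap T_Z$ has no component of codimension one in $T_Z$.
Then every class of $Z$ outside a finite union of proper subspaces is rigid.
\end{prop}

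\begin{proof}
By Fact \ref{CW:fact} the set $J(\Gamma)$ contains no character of finite order.
So $J(\Gamma)\cap T_Z$ is empty or has codimension at least two, and two coprime
polynomials with algebraic coefficients vanish on it. If a primitive integral
class $\phi\in Z$ is not rigid, Lemma \ref{eigen:lemma} gives
$\lambda^\phi\in J(\Gamma)$ for some $\lambda$, which cannot be a root of unity.
We conclude by Fact \ref{BZ:fact}.
\end{proof}

\section{Totally geodesic hypersurfaces}\label{hypersurfaces:section}

Let $M=\matH^n/\Gamma$ be as in the previous section. By a \emph{hypersurface} we
mean a connected, properly embedded, co-oriented, totally geodesic submanifold
$S\subset M$ of codimension one and finite volume. Its dual class is denoted by
$\phi_S\in H^1(\Gamma;\matZ)$.

When $M$ is closed, the following proposition is a consequence of the theorem of
Kerckhoff and Storm \cite{KS}, whose proof is analytic. We give an argument by
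doubling, which also allows cusps.

\begin{prop}\label{doubling:prop}
Let $S$ be a hypersurface and let $\tau$ be a character of $\Gamma$ of finite
order. If $n=4$, suppose that each cusp group of $S$ contains a unipotent element
$u$ with $\tau(u)\neq1$. Then $\tau\lambda^{\phi_S}\notin J(\Gamma)$ for every
$\lambda\in\matC^*$.
\end{prop}

\begin{proof}
Let $E$ be the flat bundle with fibre $\g_\tau$. Over $S$ it splits as
$E^+\oplus E^-$, according to the eigenvalues $\pm1$ of the reflection in $S$.
The two summands are the adjoint and the standard representation of
${\rm O}(n-1,1)$, twisted by $\tau$. In particular $H^0(S,E)=0$.

We claim that $H^1(S,E^+)=0$. This is Fact \ref{CW:fact}, unless $S$ is a cusped
3-manifold. In that case let $U\cong\matZ^2$ be the group of unipotent elements
of a cusp group of $S$. Some $u\in U$ acts on the fibre of $E^+$ with the single
eigenvalue $\tau(u)\neq1$, so $U$ has no cohomology with these coefficients. Pick
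an orientable finite covering $S'\to S$ on which $\tau$ is trivial. The pull-back
of any class of $H^1(S,E^+)$ then vanishes on all the cusp tori of $S'$.
Restriction to these tori is injective on $H^1(S',\mathfrak{so}(3,1))$, by a
theorem that goes back to Garland; see \cite[Theorem 0.1]{MP}. The claim follows.

Let $N$ be a component of $M$ cut along $S$. Its double $DN=N\cup N'$ is a
finite-volume hyperbolic $n$-manifold. Pull back $\tau$ to $DN$ by the folding
map, and call again $E$ the flat bundle on $DN$ with fibre $\g_\tau$. The
reflection $\iota$ of $DN$ lifts to $E$, and over $\partial N$ it acts on $E^\pm$
as $\pm1$. By the claim, $\iota$ acts as $-1$ on $H^1(\partial N,E)$. Therefore,
for each $\xi\in H^1(N,E)$, the classes $\xi$ and $-\iota^*\xi\in H^1(N',E)$
agree on $\partial N$. By Mayer--Vietoris $\xi$ extends to $DN$. Since
$H^1(DN,E)=0$ by Fact \ref{CW:fact}, we obtain $H^1(N,E)=0$.

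The character $\lambda^{\phi_S}$ is trivial on $S$ and on $M\setminus S$. So the
exact sequence of the pair $(M,M\setminus S)$ gives
\[ H^0(S,E)\longrightarrow H^1(\Gamma,\g_{\tau\lambda^{\phi_S}})
\longrightarrow H^1(M\setminus S,E), \]
and both outer terms vanish.
\end{proof}

\begin{cor}\label{invariant:cor}
Let $S$ be a hypersurface and let $Z\subset H^1(\Gamma;\matQ)$ be a subspace
containing $\phi_S$. If $n=4$, suppose that each cusp group of $S$ contains a
unipotent element on which some class of $Z$ is not zero. Then every
codimension-one component of $J(\Gamma)\cap T_Z$ is invariant under
multiplication by the characters $\lambda^{\phi_S}$.
\end{cor}

\begin{proof}
Such a component is the zero set of a Laurent polynomial $F$. Write
\[ F(\tau\lambda^{\phi_S})=\sum_j\lambda^jF_j(\tau),\qquad \tau\in T_Z. \]
Suppose that two of the $F_j$ are not identically zero. The points of finite
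order are Zariski dense in $T_Z$. Hence there is one, say $\tau$, at which these
two polynomials do not vanish and which satisfies the hypothesis of Proposition
\ref{doubling:prop}. Then $F(\tau\lambda^{\phi_S})=0$ for some
$\lambda\in\matC^*$, against that proposition. So only one $F_j$ is non-zero, and
$F(\tau\lambda^{\phi_S})=\lambda^jF(\tau)$.
\end{proof}

\section{A tower of coverings}\label{tower:section}

From here to the end of Section \ref{rigid:section}, the manifold
$M=\matH^n/\Gamma$ is as in Theorem \ref{existence:teo}. This means that $\Gamma$
is commensurable with one of the following groups.
\begin{itemize}
\item The reflection group $W$ of a finite-volume right-angled polytope.
\item The group $\Gamma_0$ of the isometries of $\matH^n$ that preserve
$\calO^{n+1}$. Here $\calO$ is the ring of integers of a totally real field, and
$\matH^n$ is defined by a bilinear form $\langle\,,\rangle$ with coefficients in
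$\calO$, of signature $(n,1)$, whose other Galois conjugates are positive
definite.
\end{itemize}
We build a tower as in Agol's definition of RFRS groups \cite{Ag}, but we use
only classes dual to hypersurfaces.

\subsection{A family of hyperplanes}
The congruence argument in the next proof is modelled on the one of Bergeron,
Haglund and Wise \cite{BHW}. Two hyperplanes \emph{cross} if they are distinct
and intersect. A geodesic segment is \emph{generic} for a family of hyperplanes
if its endpoints lie on none of them and none of its points lies on two of them.

\begin{lemma}\label{family:lemma}
There are a finite-index subgroup $G<\Gamma$ and a non-empty, locally finite,
$G$-invariant family $\calH$ of co-oriented hyperplanes such that:
\begin{enumerate}
\item[(a)] $\calH$ consists of finitely many orbits, and each of its members
projects to a hypersurface of $\matH^n/G$;
\item[(b)] if a generic segment crosses $H\in\calH$ and $gH$ in opposite
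directions, with $g\in G$, then in between it crosses some $H''\in\calH$ such
that no $G$-translate of $H''$ crosses $gH$.
\end{enumerate}
Both properties pass to the finite-index subgroups of $G$.
\end{lemma}

\begin{proof}
The last assertion is clear. In the right-angled case take $G=\Gamma\cap[W,W]$
and let $\calH$ be the set of walls. Each wall has a type, namely the standard
generator to which its reflection is conjugate. Walls that cross have distinct
commuting types. We co-orient the walls of type $s$ from the chambers with even
$s$-exponent to those with odd $s$-exponent. This gives (a). The types of the
walls crossed by a generic segment form a reduced word. So between two letters
$s$ there is a letter that does not commute with $s$, and this gives (b).

We turn to the arithmetic case. A hyperplane is \emph{rational} if it is
$v^\perp$ for some $v\in\calO^{n+1}$. Rational hyperplanes are dense among all
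hyperplanes. Each of them has a locally finite $\Gamma_0$-orbit, and its
stabiliser acts on it as a lattice.

\emph{Step 1. There are a finite union $\calH$ of $\Gamma_0$-orbits of rational
hyperplanes and a constant $D$ such that any two members of $\calH$ at distance
greater than $D$ are separated by a third.}

Fix an invariant family of disjoint open horoballs whose complement $X$ is
cocompact; the family is empty if $\Gamma_0$ is cocompact. For a unit vector $u$
based in $X$, consider the two hyperplanes orthogonal to its geodesic at distance
$1$ from the base point. Some rational hyperplane separates them and has positive
distance from both, and this is an open condition on $u$. By compactness,
finitely many orbits of rational hyperplanes suffice for all $u$; we put them in
$\calH$. For each class of cusps we also add the orbits of $n-1$ rational
hyperplanes through the cusp that cut a horosphere in linearly independent
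directions.

Let $H,H'\in\calH$ be at a large distance, and consider the points of their
common perpendicular that have distance at least $1$ from both. If one of these
points lies in $X$, we are done. Otherwise they all lie in one horoball, which we
represent as the set of points of height greater than $1$ in the upper half-space.
Then $H$ and $H'$ both reach height $e^{-1}$. Up to the lattice of translations
of the cusp, only finitely many members of $\calH$ do so; in particular the
hemispheres among them have bounded radius. Since $H$ and $H'$ are far apart,
they are not both vertical and the Euclidean distance between their boundaries is
large. If one of them is vertical, one of its translates separates them. If both
are hemispheres, a translate of one of the $n-1$ added hyperplanes does.

\emph{Step 2. The choice of $G$.}
Choose a $\Gamma_0$-invariant set $R\subset\calO^{n+1}$ that contains exactly two
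opposite normal vectors for each member of $\calH$. The norm $\langle v,v\rangle$
takes finitely many values on $R$. So Step 1 gives a constant $B$ such that
$|\langle v,w\rangle|\leq B$ whenever $v,w\in R$ and no member of $\calH$
separates $v^\perp$ from $w^\perp$. Let $G$ consist of the elements of
$\Gamma\cap\Gamma_0$ that are congruent to the identity modulo a large integer
$\ell$. For $v,w\in R$ and $g\in G$ we have
\begin{equation}\label{congruence:eqn}
|\langle gv,w\rangle|\leq B\ \text{ and }\ |\langle v,w\rangle|\leq B
\quad\Longrightarrow\quad \langle gv,w\rangle=\langle v,w\rangle.
\end{equation}
Indeed, the difference lies in $\ell\calO$. Its absolute value is at most $2B$,
and its other Galois conjugates are bounded independently of $\ell$ by the
Cauchy--Schwarz inequality. Hence it vanishes if $\ell$ is large enough.

\emph{Step 3. The two properties.}
Let $H=v^\perp$. If $gH$ meets $H$, then \eqref{congruence:eqn} gives
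$\langle gv,v\rangle=\langle v,v\rangle$, and so $gv=v$. Thus $\calH$ can be
co-oriented in a $G$-invariant way and (a) holds.

In the situation of (b), the hyperplanes $H$ and $gH$ are disjoint and their
positive half-spaces are not nested, so $\langle gv,v\rangle<0$. By
\eqref{congruence:eqn} we must have $|\langle gv,v\rangle|>B$, and hence some
members of $\calH$ separate $H$ from $gH$. Let $H''=w^\perp$ be the one that the
segment crosses nearest to $gH$. No member of $\calH$ separates $H''$ from $gH$,
so $|\langle w,gv\rangle|\leq B$. If $hH''$ crossed $gH$ for some $h\in G$, then
\eqref{congruence:eqn} would give $\langle hw,gv\rangle=\langle w,gv\rangle$, and
$H''$ would cross $gH$ too. This is a contradiction.
\end{proof}

\subsection{The tower}
Let $G$ and $\calH$ satisfy (a) and (b), and set $G_0=G$. Suppose that $G_i$ has
been defined. Each $H\in\calH$ gives a hypersurface of $\matH^n/G_i$. Its dual
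class $\phi_{i,H}\colon G_i\to\matZ$ counts with sign the intersections of a path
from $x$ to $\gamma x$ with the orbit $G_iH$. We define:
\begin{itemize}
\item $Z_i\subset H^1(G_i;\matQ)$, the span of the $\phi_{i,H}$;
\item $K_i$, their common kernel, and the free abelian group $A_i=G_i/K_i$;
\item $T_i=T_{Z_i}$, the group of characters of $A_i$;
\item $G_{i+1}$, the preimage of $2A_i$ in $G_i$.
\end{itemize}
By induction $G_i$ and $K_i$ are normal in $G$. The restriction of $\phi_{i,H}$
to $G_{i+1}$ is a sum of classes $\phi_{i+1,H'}$, so
$K_{i+1}\subset K_i\subset G_{i+1}$. This has two consequences. First,
$K_i/K_{i+1}$ embeds in $A_{i+1}$, so all the groups $G/K_i$ are poly-$\matZ$.
Second, an element of $G_{j+1}$ is the product of a square in $G_j$ and an
element of $K_j$, so
\begin{equation}\label{divisible:eqn}
\phi_{i,H}(G_j)\subset2^{j-i}\matZ\qquad\text{for all } j\geq i.
\end{equation}

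\begin{lemma}\label{residual:lemma}
The intersection of the groups $G_i$ is trivial.
\end{lemma}

\begin{proof}
Suppose not. The intersection is normal in $G$, so its limit set is the whole
sphere. Hence it contains an element $\gamma$ such that some member of $\calH$
separates $x$ from $\gamma x$, where $x$ is a point on no member of $\calH$. Take
a generic segment $\sigma$ from $x$ to a point very close to $\gamma x$, and let
$\mathcal F\subset\calH$ be the non-empty finite set of hyperplanes that it
crosses. Fix $i$ so large that the partition of $\mathcal F$ into $G_j$-orbits is
the same for all $j\geq i$.

By \eqref{divisible:eqn} all the $\phi_{i,H}$ vanish on $\gamma$. So $\sigma$
crosses two hyperplanes $H,H'$ of the same $G_i$-orbit in opposite directions, at
points $p,p'$. Choose such a pair with $p$ and $p'$ as close as possible. We can
write $H'=gH$ with $g\in G_j$ and $2^{j-i}>|\mathcal F|$. Let $H''$ be given by
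(b). By minimality $H''$ is not in $G_iH$, and all the crossings of $[p,p']$ with
$G_iH''$ have the same sign.

Join $p$ to $gp$ by following $[p,p']$ and then a path inside $H'$. The second
part does not meet $G_iH''$. Therefore
$0<|\phi_{i,H''}(g)|\leq|\mathcal F|$, which contradicts \eqref{divisible:eqn}.
\end{proof}

\section{The rigid coverings}\label{rigid:section}

Corollary \ref{invariant:cor} will reduce Theorem \ref{generic:teo} to excluding
that $J(G_i)$ contains certain cosets of $T_i$. We do this by showing that the
generic dimension of $H^1$ on such a coset is both small compared with $[G:G_i]$
and divisible by it.

\subsection{Growth of cohomology}
The next lemma is a twisted version of L\"uck's argument for the $L^2$-Betti
numbers of a mapping torus \cite[Theorem 1.39]{Lu}.

\begin{lemma}\label{growth:lemma}
Suppose that $G$ has an algebraic fibration. For every finite-dimensional complex
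representation $V$ of $G$ we have $\dim H^1(G_i,V)/[G:G_i]\to0$.
\end{lemma}

\begin{proof}
Let $\psi\colon G\to\matZ$ be surjective, with kernel generated by
$k_1,\ldots,k_d$, and let $\psi(t)=1$. Write each $tk_jt^{-1}$ as a word in
$k_1,\ldots,k_d$, and let $F$ be the $d\times d$ matrix of Fox derivatives of
these words. Its entries lie in $\matZ[\ker\psi]$. A cocycle $\zeta$ with values
in a $G$-module $Y$ and with $\zeta(t)=0$ is determined by the vector
$(\zeta(k_j))\in Y^d$, which is killed by $t-F$. If $Y$ has finite dimension we
deduce that
\[ \dim H^1(G,Y)\leq\dim\ker(t-F\colon Y^d\to Y^d)+\dim Y^G. \]
We take $Y=V\otimes\matC[G/G_i]$. Then $H^1(G,Y)=H^1(G_i,V)$ by Shapiro's lemma,
and $\dim Y^G\leq\dim V$.

Put $m=d\dim V$. On $Y^d=\matC[G/G_i]^m$ the operator $t-F$ is induced by an
$m\times m$ matrix $\Theta=Ct-F'$ over $\matC[G]$ that does not depend on $i$.
Here $C$ is an invertible complex matrix and $F'$ has entries in
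$\matC[\ker\psi]$. By Lemma \ref{residual:lemma}, the normalised spectral
measures of $\Theta^*\Theta$ on $\matC[G/G_i]^m$ converge weakly to its spectral
measure on $\ell^2(G)^m$. Hence the upper limit of our ratio is at most the von
Neumann dimension $\delta$ of the kernel of $\Theta$ on $\ell^2(G)^m$. (This is
Kazhdan's inequality; see \cite[Chapter 13]{Lu}.)

Let $x$ be in this kernel and let $x_s$ be its part supported on $\psi^{-1}(s)$.
We have $Ctx_{s-1}=F'x_s$, so $x_s=0$ implies $x_{s-1}=0$. Thus, for every
$r\geq1$, the restriction to $G'=\psi^{-1}(r\matZ)$ maps the kernel injectively
into $\ell^2(G')^m$, commuting with the right action of $G'$. Taking dimensions
over $G'$ we get $r\delta\leq m$. So $\delta=0$.
\end{proof}

Let $T$ be the torus of characters of $G$ associated with the whole of
$H^1(G;\matQ)$. We use the same symbol for a character and for its restrictions.

\begin{prop}\label{coset:prop}
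Suppose that $G$ has an algebraic fibration. If $i$ is large enough, there is no
$\chi\in T$ with $\chi T_i\subset J(G_i)$.
\end{prop}

\begin{proof}
The set $\mathcal B_i=\{\chi\in T : \chi T_i\subset J(G_i)\}$ is Zariski closed.
We show that these sets decrease and have empty intersection. By Noetherianity,
they are then empty from some point on.

Let $\chi\notin\mathcal B_i$. Then $\chi\tau\notin J(G_i)$ for all $\tau$ in a
non-empty Zariski open subset of $T_i$. The finitely many characters $\eta$ of
$G_i/G_{i+1}$ lie in $T_i$, so there is $\tau\in T_i$ with
$\chi\tau\eta\notin J(G_i)$ for all of them. By Shapiro's lemma
\[ H^1(G_{i+1},\g_{\chi\tau})=\bigoplus_\eta H^1(G_i,\g_{\chi\tau\eta})=0. \]
The restriction of $\tau$ lies in $T_{i+1}$, because $K_{i+1}\subset K_i$. So
$\chi\notin\mathcal B_{i+1}$.

Now fix $\chi\in T$, and let $h_i$ be the minimum of
$\dim H^1(G_i,\g_{\chi\tau})$ over $\tau\in T_i$. Taking $\tau=1$, Lemma
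\ref{growth:lemma} gives $h_i/[G:G_i]\to0$. Let $\mathbb F$ be the field of
fractions of $\matC[A_i]$. Since $H^0$ always vanishes, and since the rank over
$\mathbb F$ of a matrix of Laurent polynomials is the maximal rank of its
specialisations, we have
\[ h_i=\dim_{\mathbb F}H^1(G_i,\g_\chi\otimes\mathbb F). \]
The ring $\matC[G/K_i]$ is a domain, because $G/K_i$ is poly-$\matZ$. Its
localisation $\mathcal D$ at the non-zero elements of $\matC[A_i]$ is a domain of
dimension $[G:G_i]$ over $\mathbb F$, hence a division ring. As a left $G$-module
$\mathcal D$ is induced from the $G_i$-module $\mathbb F$. So
$H^1(G_i,\g_\chi\otimes\mathbb F)=H^1(G,\g_\chi\otimes\mathcal D)$ is a right
vector space over $\mathcal D$, and $[G:G_i]$ divides $h_i$. We conclude that
$h_i=0$, that is $\chi\notin\mathcal B_i$, for large $i$.
\end{proof}

\subsection{Proof of Theorem \ref{generic:teo}}
Take $G$ and $\calH$ from Lemma \ref{family:lemma}. The subgroups $G_i$ are
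normal, have finite index and have trivial intersection, and $G_{i+1}$ contains
the kernel of $G_i\to H_1(G_i;\matQ)$. By definition, this says that $G$ is RFRS.
The first $L^2$-Betti number of a hyperbolic lattice vanishes when $n\geq3$
\cite{Do,CG}. Kielak \cite{Ki} proved that an infinite finitely generated RFRS
group with vanishing first $L^2$-Betti number has a finite-index subgroup with an
algebraic fibration. We replace $G$ with such a subgroup, and we construct the
tower again from it.

Choose $i$ as in Proposition \ref{coset:prop}. When $n=4$ we need one more
condition. There are finitely many $G$-orbits of pairs formed by a hyperplane
$H\in\calH$ and a cusp of $H$. For one pair in each orbit, pick a non-trivial
unipotent element of $G$ that preserves it. By Lemma \ref{residual:lemma} we may
take $i$ so large that none of these elements lies in $K_i$. As $K_i$ is normal
and $G/K_i$ is torsion-free, no non-trivial power of one of their conjugates lies
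in $K_i$ either. So each cusp group of each of our hypersurfaces in $\matH^n/G_i$
contains a unipotent element on which some class of $Z_i$ is not zero.

Set $M'=\matH^n/G_i$, and let $Z$ be the sum of $Z_i$ and the restriction of
$H^1(G;\matQ)$. It contains the pull-back of $H^1(M;\matQ)$ and an algebraic
fibration. Every element of $T_Z$ is a product $\chi\tau$ with $\chi\in T$ and
$\tau\in T_i$.

Suppose that $J(G_i)\cap T_Z$ has a component of codimension one. By Corollary
\ref{invariant:cor} it is invariant under the characters $\lambda^{\phi_{i,H}}$,
and these generate $T_i$. So it contains a coset $\chi T_i$ with $\chi\in T$,
against the choice of $i$. Proposition \ref{codim:prop} now completes the proof.
\qed

\subsection{Proof of Theorem \ref{existence:teo}}
By Bieri, Neumann and Strebel \cite{BNS}, the algebraic fibrations form an open
subset of $H^1(M';\matQ)$. This subset meets $Z$, and a finite union of proper
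subspaces is nowhere dense in $Z$. So $Z$ contains a rigid algebraic fibration.
\qed

\section{A non-rigid covering}\label{counter:section}

We now prove Theorem \ref{counter:teo}. In this section the indices
$i,j\in\{1,2,3\}$ are read modulo 3.

\subsection{The manifold}
Let $e_0,\ldots,e_4$ be an orthonormal basis of $\matR^{4,1}$, with $e_0$
timelike. The finite-volume right-angled polytope $P_4$ of \cite{PV} has ten
facets, with unit normals
\[ -e_i,\qquad -e_4,\qquad B_i=e_0+e_i+e_4,\qquad C_i=e_0+e_{i+1}+e_{i+2}. \]
We call the corresponding reflections $a_i$, $m$, $b_i$, $c_i$, and we denote by
$W$ the right-angled Coxeter group that they generate. Two distinct normals have
product $-1$ for the pairs
\[ (a_i,b_i),\qquad (b_i,c_i),\qquad (m,b_i),\qquad (a_i,c_j)\ \text{ with } j\neq i, \]
and product $0$ otherwise. So all the other pairs of generators commute.

We colour the facets with seven colours: $a_i$ and $b_i$ get the colour $i$, and
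each of $c_1,c_2,c_3,m$ gets a colour of its own. Adjacent facets have different
colours, so the kernel $\Gamma$ of the resulting map $W\to(\matZ/2\matZ)^7$ is
torsion-free. Our manifold is $M=\matH^4/\Gamma$; it consists of $128$ copies of
$P_4$.

The subgroup $\Delta$ generated by the $a_i$ and the $b_i$ is a product of three
infinite dihedral groups. The elements $t_i=b_ia_i$ generate a normal subgroup
$A\cong\matZ^3$ of $\Delta$. The relations show that
\[ \pi(c_{i+1})=b_i,\qquad \pi(m)=1 \]
defines a retraction $\pi\colon W\to\Delta$. Set $\Gamma_1=\pi^{-1}(A)$, and
define $\phi\colon\Gamma_1\to\matZ$ by
\[ \phi(\gamma)=k_1+k_2+k_3\qquad\text{if}\quad
\pi(\gamma)=t_1^{k_1}t_2^{k_2}t_3^{k_3}. \]
The map $W\to\Delta/A$ factors through the colouring, so $\Gamma<\Gamma_1$. Since
$t_1\in\Gamma$, the restriction of $\phi$ to $\Gamma$ is surjective. This
construction is a variant of those in \cite{JNW,IMM}.

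\subsection{Finite generation}
Let $r_i=b_ic_{i+1}$, which is an involution.

\begin{lemma}\label{fg:lemma}
The kernel of $\phi\colon\Gamma_1\to\matZ$ is generated by $m$, $r_1$, $r_2$,
$r_3$, $t_1t_2^{-1}$, $t_2t_3^{-1}$. Hence $\phi|_\Gamma$ is an algebraic
fibration.
\end{lemma}

\begin{proof}
Let $L=\langle m,r_1,r_2,r_3\rangle$ and $A_0=A\cap\ker\phi$, and let $K$ be the
group generated by $L$ and $A_0$. The element $b_j$ commutes with $r_i$ unless
$j=i+1$. Since $c_{i+2}$ commutes with $b_{i+1}$, $r_i$ and $m$, we have
\[ b_{i+1}r_ib_{i+1}=r_{i+1}r_ir_{i+1},\qquad b_{i+1}mb_{i+1}=r_{i+1}mr_{i+1}. \]
So every $b_j$ normalises $L$.

Each of the four generators $g$ of $L$ commutes with some $a_j$, because $m$
commutes with $a_1$ and $r_i$ commutes with $a_{i+1}$. For this $j$ we get
$t_jgt_j^{-1}=b_jgb_j\in L$. As $t_1\in A_0t_j$, it follows that
$t_1Kt_1^{-1}\subset K$. The element $b_1b_2b_3$ normalises $L$ and inverts all
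the elements of $A$. Conjugating by it we obtain $t_1^{-1}Kt_1\subset K$. Thus
$A$ normalises $K$.

The group $W$ is generated by $L$ and $\Delta$, and $L\subset\ker\pi$. So
$\ker\pi$ is generated by the $\Delta$-conjugates of $L$. These lie in $K$,
because $\Delta=A\cdot\langle b_1,b_2,b_3\rangle$. Therefore
$\ker\phi=\ker\pi\cdot A_0=K$. The kernel of $\phi|_\Gamma$ has finite index in
$K$, so it is finitely generated.
\end{proof}

\subsection{The cocycle}
Let $U=\langle1,x\rangle\otimes\langle1,y\rangle\otimes\langle1,z\rangle$ be the
space of complex polynomials of degree at most one in each of $x,y,z$. The
$i$-th factor has a basis $p_i,q_i$, where
\[ (p_1,p_2,p_3)=(1+x,\,1+y,\,1+z),\qquad (q_1,q_2,q_3)=(2+x,\,2+y,\,2+z). \]
We define two involutions of the $i$-th factor: $\alpha_i$ changes the sign of
the variable, and $\beta_i$ fixes $p_i$ and negates $q_i$. In the basis $1,x$ we
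have
\[ \alpha_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\beta_1=\begin{pmatrix}-3&4\\-2&3\end{pmatrix}. \]
So $\beta_i\alpha_i$ has eigenvalues $\mu^{\pm1}$, with $\mu=-3-2\sqrt2$. We let
$W$ act on $U$ by
\[ a_i\mapsto\alpha_i,\qquad b_i\mapsto\beta_i,\qquad
c_{i+1}\mapsto-\beta_i,\qquad m\mapsto1. \]
This is a representation of $\Delta$ composed with $\pi$, and twisted by the
character $\epsilon$ of $W$ that is $-1$ on the $c_i$ and $1$ on the other
generators. We identify $\g$ with $\bigwedge^2(\matR^{4,1}\otimes\matC)$, we
write $e_{kl}=e_k\wedge e_l$, and we set $V=U\otimes\g$.

\begin{prop}\label{cocycle:prop}
We have $H^1(W,V)\neq0$.
\end{prop}

\begin{table}
\begin{center}
\begin{tabular}{c||l|l}
 & \multicolumn{1}{c|}{$w$} & \multicolumn{1}{c}{$\frac12(1-a_1)w$}\\
\hline\hline
$e_{01}$ & $-(4+4y+4xy+2xz+xyz)$ & $-4(1+y)$\\
$e_{02}$ & $-(4+4z+4yz+2xy+xyz)$ & $-xy(2+z)$\\
$e_{03}$ & $-(4+4x+4xz+2yz+xyz)$ & $-x(4+4z+yz)$\\
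\hline
$e_{12}$ & $-(4+4y+4z+4yz+xyz)$ & $-4(1+y)(1+z)$\\
$e_{23}$ & $-(4+4z+4x+4xz+xyz)$ & $-x(4+4z+yz)$\\
$e_{31}$ & $-(4+4x+4y+4xy+xyz)$ & $-4(1+y)$\\
\hline
$e_{14}$ & $(2+z)(4+4x+4y+3xy)$ & $4(1+y)(2+z)$\\
$e_{24}$ & $(2+x)(4+4y+4z+3yz)$ & $x(4+4y+4z+3yz)$\\
$e_{34}$ & $(2+y)(4+4z+4x+3xz)$ & $x(2+y)(4+3z)$\\
\hline
$e_{04}$ & $8+8(x+y+z)+6(xy+yz+xz)+4xyz$ & $x(8+6y+6z+4yz)$\\
\end{tabular}
\vspace{.2cm}
\caption{\footnotesize The coefficients of the vector $w\in V$. The last column
is the part of the coefficient that is even in $x$ if $e_{kl}$ involves $e_1$,
and the part that is odd in $x$ otherwise.}
\label{w:table}
\end{center}
\end{table}

\begin{proof}
Let $w\in V$ be the vector of Table \ref{w:table}. The cyclic permutation
$e_1\to e_2\to e_3\to e_1$, $x\to y\to z\to x$ fixes $w$. It commutes with $m$,
and it conjugates $a_i,b_i,c_i$ to $a_{i+1},b_{i+1},c_{i+1}$.

\emph{Step 1. The vector $(1-a_1)w$ is fixed by $b_2$, $b_3$ and $c_1$.}
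Let $v=2e_0+e_2+e_3+e_4$. The vectors $e_1,B_2,B_3,C_1,v$ are pairwise
orthogonal. We claim that
\begin{multline}\label{a1:eqn}
\tfrac12(1-a_1)w=4p_2\,(p_3C_1-q_3B_3)\wedge e_1\\
+x\,\bigl(q_2q_3\,B_3\wedge B_2-2p_2q_3\,B_3\wedge v+2q_2p_3\,C_1\wedge B_2\bigr).
\end{multline}
To see this, it suffices to substitute
\begin{align*}
p_3C_1-q_3B_3&=-e_0+(1+z)e_2-e_3-(2+z)e_4,\\
B_3\wedge B_2&=e_{02}-e_{03}-e_{23}-e_{24}+e_{34},\\
B_3\wedge v&=e_{02}-e_{03}-e_{23}-e_{24}-e_{04},\\
C_1\wedge B_2&=-e_{03}-e_{23}+e_{24}+e_{34}+e_{04}
\end{align*}
and to compare with the last column of the table. Now $b_2$ negates $q_2$ and
$B_2$, while $b_3$ negates $q_3$ and $B_3$, and $c_1$ negates $p_3$ and $C_1$.
Each of them fixes all the other factors that appear in \eqref{a1:eqn}. In each
of the five terms, $q_2$ occurs exactly when $B_2$ does, $q_3$ exactly when $B_3$
does, and $p_3$ exactly when $C_1$ does. This proves Step 1.

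\emph{Step 2. The vector $(1-m)w$ is fixed by $c_1$, $c_2$ and $c_3$.}
Let $v'=2e_0+e_1+e_2+e_3$. The vectors $e_4,C_1,C_2,C_3,v'$ are pairwise
orthogonal. The vector $\frac12(1-m)w$ is given by the last four rows of the
column of $w$, and it equals
\[ \bigl(2q_1q_2p_3\,C_1+2p_1q_2q_3\,C_2+2q_1p_2q_3\,C_3-q_1q_2q_3\,v'\bigr)\wedge e_4. \]
By cyclic symmetry this has to be checked only for $e_{14}$ and $e_{04}$, where
it reads
\begin{gather*}
2p_1q_2+2q_1p_2-q_1q_2=4+4x+4y+3xy,\\
q_1q_2p_3+p_1q_2q_3+q_1p_2q_3-q_1q_2q_3=4+4(x+y+z)+3(xy+yz+xz)+2xyz.
\end{gather*}
The reflection $c_{i+1}$ negates $p_i$ and $C_{i+1}$, which occur together, and
it fixes the other factors. This proves Step 2.

\emph{Step 3. The class.}
Set $\zeta(s)=(1-s)w$ for $s\in\{a_1,a_2,a_3,m\}$, and
$\zeta(b_i)=\zeta(c_i)=0$. This assignment extends to a cocycle on $W$ if
\[ (1+s)\zeta(s)=0,\qquad (1-s')\zeta(s)=(1-s)\zeta(s') \]
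for all generators $s$ and all commuting pairs of generators $s,s'$. The first
condition is clear. So is the second, when both or neither of $s,s'$ lie in
$\{a_1,a_2,a_3,m\}$. The remaining cases are Step 1, its cyclic permutations, and
Step 2.

Suppose that $\zeta$ is the coboundary of a vector $w'$. Then $w'$ is fixed by
all the $b_i$ and $c_i$, and so by $\gamma=b_1c_1\,b_2c_2\,b_3c_3$. The elements
$b_ic_i$ commute, and they are unipotent on $\g$ since they are products of
reflections in tangent hyperplanes. On $U$ the element $\gamma$ acts as $-1$. So
its only eigenvalue on $V$ is $-1$, and $w'=0$. This is absurd, because
$\zeta(a_1)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{counter:teo}}
The class $\phi|_\Gamma$ is an algebraic fibration by Lemma \ref{fg:lemma}. Since
$\Gamma$ has finite index in $W$, Proposition \ref{cocycle:prop} gives
$H^1(\Gamma,V)\neq0$. The character $\epsilon$ is trivial on $\Gamma$, and $t_i$
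acts on $U$ as $\beta_i\alpha_i$. So, as a $\Gamma$-module, $V$ is the sum of the
eight modules $\g_\chi$ with
\[ \chi(\gamma)=\mu^{\pm k_1\pm k_2\pm k_3}\qquad\text{if}\quad
\pi(\gamma)=t_1^{k_1}t_2^{k_2}t_3^{k_3}. \]
The group $\Gamma$ is normal in $W$, and conjugation by $b_i$ changes the $i$-th
sign. Hence the eight spaces $H^1(\Gamma,\g_\chi)$ are isomorphic, and none of
them is zero. In particular $\mu^\phi$ and $\mu^{-\phi}$ lie in $J(\Gamma)$. By
Lemma \ref{eigen:lemma}, the numbers $\mu^{\pm1}=-3\mp2\sqrt2$ are eigenvalues of
the deck transformation on $H^1(\Gamma\cap\ker\phi,\g)$. \qed

\section{Related Results and Open Questions}\label{questions:section}

\subsection{Fibrations}
We say that $M$ fibres over the circle if its compact core does, together with
its boundary. The classes of such fibrations form an open set, as one sees by
perturbing a nowhere vanishing closed 1-form \cite{Ti}. Theorem \ref{generic:teo}
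therefore implies the following.

\begin{cor}
Let $M$ be as in Theorem \ref{existence:teo}. If $M$ fibres over the circle, then
a finite covering of $M$ has a fibration whose infinite cyclic covering is
infinitesimally rigid.
\end{cor}

This applies to the 5-manifolds of \cite{IMM}, and to the fibred 7-manifolds
recently constructed by Guo \cite{Gu}, which are tessellated by right-angled
polytopes and lie in infinitely many commensurability classes.

\subsection{Other manifolds}
Let $M$ be any closed hyperbolic manifold with $n\geq4$, or any finite-volume one
with $n\geq5$. Let $Z\subset H^1(M;\matQ)$ be spanned by classes of
hypersurfaces. By Corollary \ref{invariant:cor}, a codimension-one component of
$J(\Gamma)\cap T_Z$ would be invariant under the whole of $T_Z$, which is absurd.
So all the classes of $Z$ outside finitely many proper subspaces are rigid, with
no need to pass to a covering.

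\subsection{What is left of the conjecture}
The class of Theorem \ref{counter:teo} remains non-rigid in all finite coverings,
so the exceptional subspaces of Theorem \ref{generic:teo} can really contain
algebraic fibrations. The class vanishes on the cusps whose stabiliser in $W$ is
conjugate to $\langle b_i,c_i\rangle$, so it is not one of those tested in
\cite{Ba}. The example is cusped and 4-dimensional, and this is also the only
case in which Proposition \ref{doubling:prop} needs an extra hypothesis; compare
the flexible reflection group of \cite{KS24}. We do not know the answer to the
following.

\begin{quest}
Is every algebraic fibration rigid when $n\geq5$, or when $n=4$ and $M$ is
closed?
\end{quest}

Finally, Theorem \ref{counter:teo} concerns first-order deformations, as does the
conjecture. We do not claim that our cocycle is tangent to a path of
representations.

\begin{quest}
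For $n\geq4$, is the kernel of an algebraic fibration always locally rigid?
\end{quest}

\end{document}
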